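\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ID}{\mathcal{A_{ID}}}
\newcommand{\decID}{d\mathcal{A_{ID}}}
\newcommand{\oG}{\overline{\Gamma}}

\begin{document}

\title[Commutators and $2$-torsion]{Commutators of meridians and $2$-torsion in Milnor fiber homology}
\author{Claude}
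\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Yoshinaga's theorem that the Milnor fiber $F$ of the icosidodecahedral arrangement has first Betti number $15$ and has $2$-torsion in its first homology. The proof uses only Randell's presentation of the fundamental group and the quaternion group of order $8$.

The same argument gives $H_1(F,\Z)\simeq\Z^{15}\oplus\Z_2$, which had been found by computer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The complement of a complex hyperplane arrangement has torsion-free homology, but its Milnor fiber need not. Torsion was first found for arrangements with multiplicities \cite{cds}, and then in higher degrees \cite{ds}. In degree one and without multiplicities, the first example is Yoshinaga's icosidodecahedral arrangement $\ID$ of $16$ planes in $\C^3$. He proved \cite[Theorem 4.3]{yos} that its Milnor fiber $F_{\ID}$ has first Betti number $15$ and first mod $2$ Betti number at least $16$, so that $H_1(F_{\ID},\Z)$ has $2$-torsion. The earlier work on this theorem is as follows.
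\begin{itemize}
\item
In \cite{yos} the Betti number is obtained one monodromy eigenvalue at a time, from the comparison theorem of \cite{esv, stv} for local system cohomology. The resonant band algorithm is mentioned there as an alternative.
\item
The Betti number now also follows from a criterion of Xie, Yu and Zheng \cite[Theorem 1.5]{xyz}, because the $16$ projective lines have only double points and $15$ quadruple points, and $15\cdot4^2<16^2$. That criterion rests on an equivariant smooth compactification of the Milnor fiber and on the Hodge--Riemann relations. It does not detect torsion.
\item
The mod $2$ bound in \cite{yos} combines the Aomoto complex, the transfer sequence, the Bockstein homomorphism and a tower of four double coverings. This method is developed further in \cite{isy, suc}.
\item
Artal Bartolo found the whole group $H_1(F_{\ID},\Z)$ by computer. The last remark of \cite{yos} records the answer and asks for a theoretical verification. We are not aware of an earlier one.
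\end{itemize}

We show that it is easier to compute the integral group directly than to estimate the two Betti numbers.

\begin{theorem}[See Theorem \ref{thm:main}]
\label{thm:intro}
$H_1(F_{\ID},\Z)\simeq\Z^{15}\oplus\Z_2$.
\end{theorem}

This contains all three assertions of Yoshinaga's theorem. Let $G$ be the fundamental group of the projectivized complement, let $K=\pi_1(F_{\ID})\subset G$, and put $\Gamma=G/[K,K]$. Theorem \ref{thm:intro} amounts to saying that $[\Gamma,\Gamma]$ has order $2$. It is nontrivial because $\Gamma$ maps onto the quaternion group. For the upper bound we use the fact that commuting meridians become equal modulo the center of $\Gamma$. This reduces the presentation to two commuting generators with the same square. Apart from covering space theory, the only result quoted in the proof is Randell's presentation, which holds for every real line arrangement. No local systems, Hodge theory, Aomoto complexes or intermediate coverings are needed.

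The closest method is that of Salvetti and Serventi \cite{ss}. They introduced the group $[G,G]/[K,K]$, with $K$ the subgroup of words of exponent sum zero, as a measure of the first homology of the Milnor fiber, and used double points to prove that it vanishes in certain cases. Williams \cite{wil} used Randell's presentation to prove torsion-freeness results, and Xie and Yu \cite{xy} compute local system homology from the real picture. The two-coloring of the lines that we use is Yoshinaga's mod $2$ cocycle.

In \S\ref{sec:general} we recall the presentation. In \S\ref{sec:cover} we prove three short lemmas on cyclic coverings, and in \S\ref{sec:torsion} we apply them to $\ID$. The other result of \cite{yos}, a formula for the mod $2$ Betti numbers of double coverings, is not needed for Theorem \ref{thm:intro}. For completeness it is proved in \S\ref{sec:double}. Its original proof takes only a few lines, and we claim no improvement on it.

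\medskip
\noindent
{\bf Notation and Convention.}
\begin{itemize}
\item
We write $\Z_N=\Z/N\Z$, and $b_k$, $\overline{b_k}$ for the ordinary and mod $2$ Betti numbers.
\item
We put $[x,y]=xyx^{-1}y^{-1}$. The commutator subgroup of a group $H$ is $H'$.
\item
$M(\A)$ is the complement of $\A$, taken after complexification if $\A$ is real.
\end{itemize}

\section{Generalities on real line arrangements}
\label{sec:general}

Let $\A$ be a set of $n$ lines in $\R^2$, none of them vertical, and let $G=\pi_1(M(\A))$. The intersection points are called \emph{vertices}. They cut the lines into \emph{edges}, some of which are unbounded.

\begin{theorem}[Randell \cite{ran}]
\label{thm:randell}
The group $G$ has the following presentation. There is one generator $g_e$ for each edge $e$, and it is a positive meridian of the line containing $e$. At each vertex, number the $m$ lines through it by decreasing slope, and let $g_j$ and $g_j'$ be the generators of the edges of the $j$-th line just to the left and just to the right of the vertex. The relations at this vertex are, for $1\leq j\leq m$,
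\begin{gather}
g_j'=(g_1\cdots g_{j-1})\,g_j\,(g_1\cdots g_{j-1})^{-1},\label{eq:conj}\\
[g_1\cdots g_m,\ g_j]=1.\label{eq:comm}
\end{gather}
\end{theorem}

See also \cite[\S5.3]{ot}. This form of the presentation, with words read in the opposite order, is recalled in \cite[\S2.1]{wil}. (If two vertices lie on one vertical line, a small rotation separates them without changing the relations.) The relations give
\begin{equation}
\label{eq:partial}
g_j'\cdots g_1'=g_1\cdots g_j\qquad(1\leq j\leq m),
\end{equation}
so the left and the right generators at a vertex generate the same subgroup. They also give $g_1'=g_1$ and $g_m'=g_m$. Hence \emph{$g_e$ is constant along any line whose slope is the largest or the smallest in $\A$}.

Fix $N\geq1$, define $\deg:G\to\Z_N$ by $\deg g_e=1$, and let $X_N\to M(\A)$ be the covering with fundamental group $K=\Ker(\deg)$. If $f$ is the product of the equations of the lines, the coning of $\A$ is defined by $Q(u,t)=t^{n+1}f(u/t)$. Putting $v=u/t$ identifies its Milnor fiber $F=Q^{-1}(1)$ with
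\[
\{(v,t)\in M(\A)\times\C^\times\mid t^{n+1}f(v)=1\}.
\]
Since $f$ winds once around $0$ along each meridian, $F\simeq X_{n+1}$.

\section{Finite coverings and commutators}
\label{sec:cover}

\subsection{Cyclic coverings}

Put $\Gamma=G/K'$, and let $\oG$ be the quotient of $\Gamma$ by its center. We keep the notation $g_e$ for the images of the generators. The first lemma is a form of the reduction used in \cite{ss}.

\begin{lemma}
\label{lem:split}
$H_1(X_N,\Z)\simeq\Z^n\oplus\Gamma'$.
\end{lemma}

\begin{proof}
We have $H_1(X_N,\Z)=K/K'$ and $\Gamma'=G'/K'$, and there is an exact sequence of abelian groups
\[
0\longrightarrow G'/K'\longrightarrow K/K'\longrightarrow K/G'\longrightarrow0.
\]
The last group has finite index in $G/G'\simeq\Z^n$. So it is free of rank $n$, and the sequence splits.
\end{proof}

\begin{lemma}
\label{lem:center}
At a vertex of multiplicity $m$, the following holds in $\oG$ for every $j$:
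\[
g_1\cdots g_m=g_m'\cdots g_1'=g_j^m.
\]
In particular, the four generators at a double point are equal in $\oG$.
\end{lemma}

\begin{proof}
In $\Gamma$, the element $g_1\cdots g_m\,g_j^{-m}$ lies in the abelian subgroup $K/K'$, and it commutes with $g_j$ by \eqref{eq:comm}. Since $K/K'$ and $g_j$ generate $\Gamma$, it is central. The rest follows from \eqref{eq:partial}.
\end{proof}

\subsection{A quaternion quotient}

Let $Q_8=\{\pm1,\pm\mathbf{i},\pm\mathbf{j},\pm\mathbf{k}\}$ be the quaternion group.

\begin{lemma}
\label{lem:quaternion}
Suppose that the lines are colored red and blue, that both colors occur, and that every vertex lies on an even number of lines of each color. If $N$ is even, then $\Gamma$ maps onto $Q_8$. In particular, $\Gamma'\neq1$.
\end{lemma}

\begin{proof}
Assign $\mathbf{i}$ to the leftmost edge of each red line and $\mathbf{j}$ to that of each blue line. Passing the vertices from left to right, use \eqref{eq:conj} to assign values to the other edges. Red edges receive $\pm\mathbf{i}$ and blue edges receive $\pm\mathbf{j}$. By the parity assumption, the product $g_1\cdots g_m$ at each vertex receives $\pm1$, so \eqref{eq:comm} holds. We obtain a surjection $G\to Q_8$.

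As $N$ is even, elements of $K$ are words of even length in the $g_e^{\pm1}$. So $K$ maps into the abelian group $\{\pm1,\pm\mathbf{k}\}$, and $K'$ maps to $1$.
\end{proof}

\begin{remark}
The parity condition is the one that produces an Aomoto cocycle in \cite[\S4.2]{yos}. Lemma \ref{lem:quaternion} is an explicit instance of the classical principle that cup product relations among classes of degree one yield lifts to central extensions; compare \cite{dwy}.
\end{remark}

\subsection{Double coverings}
\label{sec:double}

This subsection is independent of the rest of the paper. Here $\A$ is any complex hyperplane arrangement. By \cite{os}, the homology of $X=M(\A)$ is torsion-free, and $H^\bullet(X,\Z_2)$ is the Orlik--Solomon algebra $A^\bullet_{\Z_2}(\A)$, a quotient of an exterior algebra determined by the intersection poset.

\begin{theorem}[{\cite[Theorem 3.7]{yos}}]
Let $Y\to X$ be the double covering with characteristic class $w\in A^1_{\Z_2}(\A)$, $w\neq0$. Then for all $k\geq0$,
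\[
\overline{b_k}(Y)=b_k(X)+\rank_{\Z_2}H^k(A^\bullet_{\Z_2}(\A),w\wedge-).
\]
\end{theorem}

\begin{proof}
We write out the transfer argument on singular cochains mod $2$. Mark one point in each fiber. Then $w$ is represented by the cocycle that vanishes on a path exactly when its lift from a marked point ends at a marked point. A simplex $\sigma$ of $X$ has two lifts $\sigma_0,\sigma_1$, where $\sigma_0$ is the one whose first vertex is marked. Identify a cochain $c$ on $Y$ with the pair of cochains $\alpha(\sigma)=c(\sigma_0)$ and $\beta(\sigma)=c(\sigma_0)+c(\sigma_1)$ on $X$. Only the $0$-th face of a simplex has a different first vertex, so
\[
\delta(\alpha,\beta)=(\delta\alpha+w\cup\beta,\ \delta\beta).
\]
Thus $C^\bullet(Y,\Z_2)$ is an extension of $C^\bullet(X,\Z_2)$ by itself with connecting map $w\cup-$. If $\rho_k$ is the rank of this map on $H^k(X,\Z_2)$, then $\overline{b_k}(Y)=2b_k(X)-\rho_{k-1}-\rho_k$, which is the stated formula.
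\end{proof}

\section{$2$-torsion in Milnor fiber homology}
\label{sec:torsion}

\subsection{The icosidodecahedral arrangement}

Let $q_k$ ($k\in\Z_5$) be the vertices of a regular pentagon, numbered counterclockwise, with $q_0$ directly above the center. Its diagonals bound a smaller regular pentagon $P$. Let $p_k$ be the vertex of $P$ farthest from $q_k$. For each $k$ we have three parallel lines
\[
B_k=q_{k-1}q_{k+1},\qquad R_k=p_{k-1}p_{k+1},\qquad S_k=q_{k-2}q_{k+2},
\]
with a common point at infinity $\infty_k$. We color $B_k$ blue, and $R_k$ and $S_k$ red (Figure \ref{fig:id}).

\begin{definition}
Let $\decID$ be this arrangement of $15$ lines, and let $\ID$ be its coning.
\end{definition}

Up to a similarity, $\decID$ is the affine arrangement by which $\ID$ is defined in \cite[Definition 4.1]{yos}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.7]
\begin{scope}
\clip (0,0) circle (9.2);
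\fill[black!10] (270:1.236)--(342:1.236)--(54:1.236)--(126:1.236)--(198:1.236)--cycle;
\fill[black!10] (270:1.236)--(234:3.236)--(-4.374,-10.226)--(4.374,-10.226)--(306:3.236)--cycle;
\foreach \ang in {0,72,144,216,288}{
\begin{scope}[rotate=\ang]
\draw[blue, thick] (-10,1)--(10,1);
\draw[red] (-10,-0.382)--(10,-0.382);
\draw[red] (-10,-2.618)--(10,-2.618);
\end{scope}}
\draw[red, ultra thick, rotate=72] (-10,-0.382)--(10,-0.382);
\draw[red, ultra thick, rotate=72] (-10,-2.618)--(10,-2.618);
\draw[red, ultra thick, rotate=288] (-10,-2.618)--(10,-2.618);
\end{scope}
\foreach \ang/\ind in {0/0,72/1,144/2,216/3,288/4}{
\begin{scope}[rotate=\ang]
\node[blue] at (9.7,1) {\small $B_{\ind}$};
\node[red] at (9.75,-0.382) {\small $R_{\ind}$};
\node[red] at (9.35,-2.618) {\small $S_{\ind}$};
\fill (0,3.236) circle (2.5pt);
\fill (0,-1.236) circle (2.5pt);
\node at (0,4.4) {\scriptsize $q_{\ind}$};
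\node at (0,-2.25) {\scriptsize $p_{\ind}$};
\node at (0,-4.7) {$P_{\ind}$};
\end{scope}}
\node at (0,0) {\scriptsize $P$};
\end{tikzpicture}
\caption{The arrangement $\decID$. The pentagons $P$ and $P_0$ are shaded, and the lines $R_1$, $S_1$, $S_4$ are drawn thick.}
\label{fig:id}
\end{figure}

We use three features of the picture.
\begin{itemize}
\item[(A)]
The blue lines meet pairwise in the ten points $p_k$, $q_k$. Each of these lies on two blue and two red lines: $p_k$ on $B_{k\pm2}$ and $R_{k\pm1}$, and $q_k$ on $B_{k\pm1}$ and $S_{k\pm2}$.
\item[(B)]
Among the regions cut out by the blue lines and the line at infinity there are six pentagons. They are $P$ and the regions $P_k$ with vertices $p_k,q_{k+2},\infty_{k+1},\infty_{k-1},q_{k-2}$. The points in (A) cut $R_k$ into diagonals of $P_{k-1},P,P_{k+1}$, and cut $S_k$ into diagonals of $P_{k-1},P_k,P_{k+1}$. These are all $30$ diagonals. So the red lines draw a pentagram in each pentagon, and the remaining vertices are the $30$ double points of these pentagrams.
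\item[(C)]
The lines with index $k$ make the angle $k\cdot72^\circ$ with the horizontal. In order of decreasing slope, the indices are $1,3,0,2,4$.
\end{itemize}
As a check, the quadruple points, the double points and the parallel pairs account for all $60+30+15=\binom{15}{2}$ pairs of lines.

\subsection{The group $\oG$ of the icosidodecahedral arrangement}

From now on $\A=\decID$ and $N=16$, so that $X_N\simeq F_{\ID}$.

\begin{proposition}
\label{prop:two}
The group $\oG$ is generated by two commuting elements $r$ and $b$ with $r^2=b^2$.
\end{proposition}

\begin{proof}
All equalities are in $\oG$.

\emph{Step 1: all red edges have the same generator $r$.}
The edges of a pentagram are connected through its double points, so they have the same generator by Lemma \ref{lem:center}. The lines $R_1$, $S_1$, $S_4$ have extreme slope by (C), so the generator is constant along each of them. By (B) they pass through
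\[
P_0,P,P_2;\qquad P_0,P_1,P_2;\qquad P_3,P_4,P_0,
\]
respectively. They therefore link all six pentagrams.

\emph{Step 2: $\oG=\langle r,g_e\rangle$ for any blue edge $e$.}
At a quadruple point which is an end of $e$, Lemma \ref{lem:center} gives
\begin{equation}
\label{eq:four}
g_1g_2g_3g_4=g_4'g_3'g_2'g_1'=r^4.
\end{equation}
In each product two factors equal $r$. Hence $\langle r,g_e\rangle$ contains all four generators on the same side of the vertex as $e$. By \eqref{eq:partial} it contains those on the other side too. The union of the blue lines is connected and all vertices on it are quadruple points, so repeating this argument reaches every blue edge.

\emph{Step 3: $\oG$ is abelian.}
In order of decreasing slope, the lines through $q_0$ are $B_1,S_3,S_2,B_4$. Let $b$ be the generator $g_1$ at $q_0$, which is blue. The relation $g_2'=g_1g_2g_1^{-1}$ at $q_0$ reads $r=brb^{-1}$, and $\oG=\langle r,b\rangle$ by Step 2.

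\emph{Step 4: $b^2=r^2$.}
Since $\oG$ is abelian, \eqref{eq:conj} shows that the generator is constant along every line. Let $a,b,c$ be the generators on $B_0,B_1,B_2$. These lines meet pairwise in quadruple points, so \eqref{eq:four} gives $ab=bc=ca=r^2$. Thus $a=b$ and $b^2=r^2$.
\end{proof}

\subsection{The Milnor fiber of the icosidodecahedral arrangement}

\begin{theorem}
\label{thm:main}
We have $H_1(F_{\ID},\Z)\simeq\Z^{15}\oplus\Z_2$. In particular:
\begin{enumerate}
\item $\rank_{\Z}H^1(F_{\ID},\Z)=15$;
\item $\rank_{\Z_2}H^1(F_{\ID},\Z_2)=16$;
\item $H_1(F_{\ID},\Z)$ has $2$-torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
Lift $r,b$ to $x,y\in\Gamma$, and put $s=[x,y]$. By Proposition \ref{prop:two}, the elements $s$ and $x^{-2}y^2$ are central, and $\Gamma$ is generated by $x$, $y$ and its center. Hence $\Gamma/\langle s\rangle$ is abelian, so $\Gamma'=\langle s\rangle$. Moreover
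\[
s^2=[x,y^2]=[x,x^2]=1.
\]
By (A) and (B), Lemma \ref{lem:quaternion} applies and gives $\Gamma'\neq1$. Thus $\Gamma'\simeq\Z_2$, and Lemma \ref{lem:split} gives $H_1(F_{\ID},\Z)\simeq\Z^{15}\oplus\Z_2$. This contains (3). Assertions (1) and (2) follow by applying $\Hom(-,\Z)$ and $\Hom(-,\Z_2)$.
\end{proof}

\begin{remark}
The proof exhibits the torsion class. For any red edge $e$ and any blue edge $e'$, the commutator $[g_e,g_{e'}]$ maps to $-1\in Q_8$. Its lift to $F_{\ID}$ therefore represents the element of order $2$.
\end{remark}

\begin{remark}
The only property of $N=16$ that we used is that it is even. So $H_1(X_N,\Z)\simeq\Z^{15}\oplus\Z_2$ for every even $N$. For $N=2$ this agrees with the computer calculations reported in \cite[Example 3.1]{isy}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{cds}
D. C. Cohen, G. Denham, A. I. Suciu,
Torsion in Milnor fiber homology.
\emph{Algebr. Geom. Topol.} \textbf{3} (2003), 511--535.

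\bibitem{ds}
G. Denham, A. I. Suciu,
Multinets, parallel connections, and Milnor fibrations of arrangements.
arXiv:1209.3414.

\bibitem{dwy}
W. G. Dwyer,
Homology, Massey products and maps between groups.
\emph{J. Pure Appl. Algebra} \textbf{6} (1975), 177--190.

\bibitem{esv}
H. Esnault, V. Schechtman, E. Viehweg,
Cohomology of local systems on the complement of hyperplanes.
\emph{Invent. Math.} \textbf{109} (1992), 557--561.

\bibitem{isy}
S. Ishibashi, S. Sugawara, M. Yoshinaga,
Betti numbers and torsions in homology groups of double coverings.
arXiv:2209.02236.

\bibitem{os}
P. Orlik, L. Solomon,
Combinatorics and topology of complements of hyperplanes.
\emph{Invent. Math.} \textbf{56} (1980), 167--189.

\bibitem{ot}
P. Orlik, H. Terao,
\emph{Arrangements of Hyperplanes}.
Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem{ran}
R. Randell,
The fundamental group of the complement of a union of complex hyperplanes.
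\emph{Invent. Math.} \textbf{69} (1982), 103--108. Correction, \textbf{80} (1985), 467--468.

\bibitem{ss}
M. Salvetti, M. Serventi,
Twisted cohomology of arrangements of lines and Milnor fibers.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) \textbf{17} (2017), 1461--1489.

\bibitem{stv}
V. Schechtman, H. Terao, A. Varchenko,
Local systems over complements of hyperplanes and the Kac--Kazhdan conditions for singular vectors.
\emph{J. Pure Appl. Algebra} \textbf{100} (1995), 93--102.

\bibitem{suc}
A. I. Suciu,
Cohomology, Bocksteins, and resonance varieties in characteristic $2$.
arXiv:2205.10716.

\bibitem{wil}
K. Williams,
The homology groups of the Milnor fiber associated to a central arrangement of hyperplanes in $\C^3$.
arXiv:1110.0822.

\bibitem{xy}
B. Xie, C. Yu,
Homology of local systems on real line arrangement complements.
arXiv:2512.21531.

\bibitem{xyz}
B. Xie, C. Yu, Z. Zheng,
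Monodromy eigenvalues of Milnor fibers for line arrangements.
arXiv:2609.06416.

\bibitem{yos}
M. Yoshinaga,
Double coverings of arrangement complements and $2$-torsion in Milnor fiber homology.
\emph{Eur. J. Math.} \textbf{6} (2020), 1097--1109. arXiv:1902.06256.

\end{thebibliography}

\end{document}
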